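\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand\frg{\mathfrak{g}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\Mb{\overline{\mathcal{M}}}
\newcommand\VV{\mathbb{V}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\ch{\operatorname{ch}}
\newcommand\Aut{\operatorname{Aut}}

\begin{document}
\title{Chern classes of conformal blocks and divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14H10, 17B67, Secondary 14C17, 81T40}

\begin{abstract}
Fakhruddin asked whether the Chern classes of conformal block bundles on $\Mb_{g,n}$ lie in the subring generated by divisors. We show that they do not, already for $c_2$, when $g\geq 3$, when $g=2$ and $n\geq 4$, and when $g=1$ and $n\geq 6$. In large genus this failure occurs for every non-zero bundle, except for $\mathfrak{e}_8$ at level one. In genus one, these Chern classes and the divisors generate all of the even cohomology.
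\end{abstract}
\maketitle

\section{Introduction}

Fix a simple complex Lie algebra $\frg$, a level $\ell\geq 1$, and an $n$-tuple $\vec\mu=(\mu_1,\dots,\mu_n)$ of dominant integral weights of level $\ell$. These determine a vector bundle of covacua $\VV_g(\vec\mu)$ on the stack $\Mb_{g,n}$ of stable curves, whose dual is the bundle of conformal blocks \cite{TUY}. Passing to the dual changes Chern classes only by signs, so we work with $\VV_g(\vec\mu)$ throughout.

Over the locus of smooth curves this bundle is projectively flat, and its Chern classes in rational cohomology are multiples of powers of $c_1$. In genus $0$ the whole Chow ring is generated by divisors \cite{Ke}. Fakhruddin \cite[\S7]{Fak} asked whether, in every genus, the Chern classes of all the bundles $\VV_g(\vec\mu)$ lie in the subring of $CH^*(\Mb_{g,n})_{\QQ}$ generated by divisors. The purpose of this paper is to answer that question.

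Cohomology is taken with rational coefficients. Call a class \emph{decomposable} if it is a linear combination of products of two classes of positive degree, and \emph{indecomposable} otherwise. If $k\geq 2$ and $c_k$ lies in the subring of the Chow ring generated by divisors, then its cohomology class is decomposable.

\begin{theorem}\label{main}
Suppose that $g\geq 3$, or $g=2$ and $n\geq 4$, or $g=1$ and $n\geq 6$. For $\frg=\fsl_2$ and $\ell=1$ there is a $\vec\mu$ such that $c_2(\VV_g(\vec\mu))\in H^4(\Mb_{g,n})$ is indecomposable. For $g\geq 3$ one can take $\vec\mu=0$.
\end{theorem}

\begin{remark}
The range is sharp, with the possible exception of the pair $(g,n)=(2,3)$, which we do not decide. In all the other cases the rational Chow ring is generated by divisors. See \cite{Ke} for $g=0$, \cite{Bel} for $g=1$ and $n\leq 5$, and \cite{Mu,Fab,Ge} together with \cite{CL} for $g=2$ and $n\leq 2$.
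\end{remark}

For $\mathfrak{e}_8$ at level one the only weight is $0$, and $\VV_g(0)$ is a line bundle. In large genus this is the only exception, and generators of bounded degree do no better than divisors.

\begin{theorem}\label{all}
Assume $(\frg,\ell)\neq(\mathfrak{e}_8,1)$, and let $k\geq 2$.
\begin{enumerate}
\item If $k$ is even and $g>2k$, then $c_k(\VV_g(0,\dots,0))$ is indecomposable.
\item If $k$ is even, there is an integer $g_0=g_0(\frg,\ell,k)$ such that $c_k(\VV_g(\vec\mu))$ is indecomposable for all $g\geq g_0$, all $n$ and all $\vec\mu$ with $\VV_g(\vec\mu)\neq 0$.
\item If $\frg=\fsl_r$, $\ell=1$ and $g>2k$, then $c_k(\VV_g(\vec\mu))$ is indecomposable whenever $\VV_g(\vec\mu)\neq0$, for $k$ of either parity.
\end{enumerate}
\end{theorem}

In genus one, conformal blocks supply every even class that the divisors miss.

\begin{theorem}\label{one}
The ring $H^{\mathrm{even}}(\Mb_{1,n})$ is generated by the divisor classes and the Chern classes of the level one bundles for $\fsl_r$, $r\geq 2$.
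\end{theorem}

Marian, Oprea, Pandharipande, Pixton and Zvonkine \cite{MOPPZ} wrote the Chern character of $\VV_g(\vec\mu)$ as a sum over stable graphs, and we rely on their formula. It does not by itself decide the question, because there are relations among the classes in the sum. That divisors fail to generate the Chow ring was shown by Faber for $\Mb_3$ \cite{Fab} and by Belorousski for $\Mb_{1,n}$, $n\geq 6$ \cite{Bel}.

The closest earlier result is the theorem of Molcho, Pandharipande and Schmitt \cite{MPS}, that the top Hodge class $\lambda_g$ is not a polynomial in divisors for $g\geq 3$. Pixton's formula for $\lambda_g$, proved in \cite{JPPZ}, involves the same graph sum as the Chern character for $\fsl_r$ at level one, with $r$ large. Combining these papers gives a negative answer on $\Mb_g$, $g\geq 3$, for some unspecified $r$ and some unspecified Chern class; we have not seen this deduction in print. It says nothing about genus $1$ or $2$, and it does not exhibit a bundle or a degree for which the property fails. We do not use it.

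\begin{question}
Is the answer to Fakhruddin's question affirmative on $\Mb_{2,3}$? Do parts (1) and (2) of Theorem \ref{all} hold for odd $k$?
\end{question}

Call a homology class \emph{primitive} if it pairs to zero with every decomposable class. The push-forward of a primitive class is primitive. By Newton's identities, $c_k$ is congruent to $(-1)^{k-1}(k-1)!\,\ch_k$ modulo decomposable classes. So for Theorems \ref{main} and \ref{all} it is enough to find a primitive class on which $\ch_k$ does not vanish. We do this in two steps.

\subsubsection*{The first step}
We glue a few moving curves to fixed ones in different patterns, chosen so that classes of lower degree cannot tell the patterns apart. Differences of the resulting cycles are primitive. The use of such test families in codimension two goes back to \cite{Fab,Ed}.

\subsubsection*{The second step}
We evaluate $\ch_k$ on these cycles by factorization. In the basis that diagonalizes the fusion rules, the answer for Theorem \ref{all} is a sum of $k$-th powers of real numbers.

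\medskip
Theorem \ref{one} is proved by extracting the term of lowest degree from a Fourier coefficient of the Chern character, viewed as a function of the weights. The linear independence statement needed there is postponed to Section \ref{key}.

\section{Conformal blocks}

Let $P$ be the set of dominant integral weights of level $\ell$, and let $\mu\mapsto\mu^*$ be the duality. Write $h^\vee$ for the dual Coxeter number and $\rho$ for the Weyl vector, and normalize the invariant form so that long roots have square length $2$. The conformal weight
$$\Delta_\mu=\frac{(\mu,\mu+2\rho)}{2(\ell+h^\vee)}$$
satisfies $\Delta_{\mu^*}=\Delta_\mu$, and is positive for $\mu\neq 0$. We have $P\neq\{0\}$ unless $(\frg,\ell)=(\mathfrak{e}_8,1)$. Let $d_g(\vec\mu)$ denote the rank of $\VV_g(\vec\mu)$.

\subsection{Factorization}\label{fact}
A stable graph $\Gamma$ gives a gluing map $\iota_\Gamma:\prod_v\Mb_{g_v,n_v}\to\Mb_{g,n}$. A \emph{labelling} $\nu$ of $\Gamma$ assigns $\mu_i$ to the $i$-th leg and dual weights to the two halves of each edge. Let $\vec\nu_v$ be the labels at the vertex $v$. Then \cite{TUY,Fak}
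$$\iota_\Gamma^*\VV_g(\vec\mu)\cong\bigoplus_\nu\ \boxtimes_v\ \VV_{g_v}(\vec\nu_v).$$
Also, adding a marked point of weight $0$ replaces the bundle by its pull-back under the forgetful map.

Suppose that $k$ of the factors of $\prod_v\Mb_{g_v,n_v}$ move along projective curves while the others stay fixed. The degree of $\ch_k(\VV_g(\vec\mu))$ on the product of these curves is then
\begin{equation}\label{product}
\sum_\nu\ \prod_{v\text{ moving}}\deg\VV_{g_v}(\vec\nu_v)\prod_{v\text{ fixed}}d_{g_v}(\vec\nu_v).
\end{equation}

\subsection{The Verlinde formula}
We refer to \cite{Bea,Te} and \cite[Chapter 13]{Kac}. Let $S$ be the unitary modular matrix, indexed by $P$; its entries $S_{0a}$ are positive. Put
$$\chi_a(\mu)=S_{\mu a}/S_{0a},\qquad x_a=S_{0a}^{-2},\qquad \chi_a(\vec\mu)=\prod_i\chi_a(\mu_i).$$
The $\chi_a$ are the characters of the fusion ring, $\chi_0$ takes positive values, and $\chi_a(\mu^*)=\overline{\chi_a(\mu)}$. Moreover
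\begin{equation}\label{verlinde}
d_g(\vec\mu)=\sum_{a\in P}x_a^{g-1}\chi_a(\vec\mu),\qquad
\sum_{\mu\in P}\chi_a(\mu)\chi_b(\mu^*)=\delta_{ab}\,x_a .
\end{equation}
Since $\chi_0(\mu)$ is the Perron--Frobenius eigenvalue of multiplication by $\mu$, we have $|\chi_a(\mu)|\leq\chi_0(\mu)$. Define
$$A_{ab}=\sum_{\mu\in P}\Delta_\mu\,\chi_a(\mu)\chi_b(\mu^*).$$
Replacing $\mu$ by $\mu^*$ shows that $A_{ab}$ is real and symmetric in $a,b$.

\subsection{The Chern character}
Let $\lambda$ be the first Chern class of the Hodge bundle. For an edge $e$ of $\Gamma$, let $y_e$ be the sum of the two cotangent classes at the corresponding node, and let $\nu_e$ be the label of either half of $e$. The main theorem of \cite{MOPPZ} states that in $H^*(\Mb_{g,n})$
\begin{equation}\label{chern}
\begin{split}
\ch\VV_g(\vec\mu)={}&\exp\Bigl(\gamma\lambda+\sum_i\Delta_{\mu_i}\psi_i\Bigr)\\
&\cdot\sum_{\Gamma,\nu}\frac{1}{|\Aut\Gamma|}\,\iota_{\Gamma*}\Bigl(\prod_v d_{g_v}(\vec\nu_v)\prod_e\frac{1-\exp(\Delta_{\nu_e}y_e)}{y_e}\Bigr).
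\end{split}
\end{equation}
Here $\gamma$ depends only on $\frg$ and $\ell$. It is half the central charge up to sign, and its value will play no role. Note that a labelling with $\nu_e=0$ for some edge $e$ contributes nothing.

\subsection{Level one for $\fsl_r$}
Here $P=\ZZ/r$, where $j$ stands for the $j$-th fundamental weight, and $\Delta_j=j(r-j)/2r$ for $0\leq j\leq r$. The rank $d_g(\vec\mu)$ is $r^g$ if $\sum\mu_i=0$, and is $0$ otherwise. With $\zeta=e^{2\pi i/r}$ and a suitable indexing, $\chi_a(j)=\zeta^{aj}$.

As a function on $\ZZ/r$, the second difference $\Delta_{j+1}-2\Delta_j+\Delta_{j-1}$ equals $\delta_{j0}-1/r$. Taking Fourier transforms,
\begin{equation}\label{fourier}
A_{ab}=\sum_{j\in\ZZ/r}\Delta_j\zeta^{(a-b)j}=-|\zeta^a-\zeta^b|^{-2}\qquad(a\neq b).
\end{equation}

For $r=2$ we have $\Delta_1=1/4$. By \eqref{chern}, on $\Mb_{0,4}\cong\PP^1$,
\begin{equation}\label{four}
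\deg\VV_0(1,1,1,1)=1,\qquad \deg\VV_0(1,1,0,0)=0 .
\end{equation}

\section{Test cycles}

\subsection{A criterion for primitive classes}
We will often glue a moving family to a fixed connected stable curve $Y$. The moduli space in which $Y$ lies is connected. Hence the induced map on cohomology depends only on the genus of $Y$ and the names of its marked points. We call this \emph{independence of the fixed curve}.

A \emph{face} of $(\PP^1)^k$ is the locus where one coordinate takes a chosen value.

\begin{lemma}\label{faces}
Let $F_1,F_2:(\PP^1)^k\to\Mb_{g,n}$ be morphisms whose restrictions to each of the $k$ faces induce the same map on cohomology. Then $F_{1*}[(\PP^1)^k]-F_{2*}[(\PP^1)^k]$ is primitive.
\end{lemma}
\begin{proof}
The cohomology of $(\PP^1)^k$ has a basis of square-free monomials in $k$ variables. In degree less than $2k$ each such monomial omits a variable, so a class of this degree is determined by its restrictions to the faces. Thus $F_1^*$ and $F_2^*$ agree in degrees less than $2k$, and hence on decomposable classes of degree $2k$.
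\end{proof}

\subsection{A pencil of cubics}\label{pencil}
A general pencil of plane cubics, with one base point marked, gives a curve $E\cong\PP^1\to\Mb_{1,1}$. On it $\deg\lambda=1$ and $\deg\delta_{\mathrm{irr}}=12$. Its total space $X$ is a rational surface, and is the pull-back of the universal curve. So there is a map $X\to\Mb_{1,2}$.

Let $f$ be the class of a fibre of $X\to E$, and $\sigma$ the class of the marked section. Then $f^2=0$, $f\sigma=1$ and $\sigma^2=-1$. On $X$ we have
$$\lambda=f,\qquad\delta_{\mathrm{irr}}=12f,\qquad\psi_1=\psi_2=f+\sigma,$$
and the divisor where the two marked points lie on a rational tail is $\sigma$. The group $H^2(\Mb_{1,2})$ is spanned by the boundary divisors \cite{AC}, so its image in $H^2(X)$ is spanned by $f$ and $\sigma$.

Let $B\cong\PP^1$ be the normalization of a nodal fibre of $X$. It maps to $\Mb_{1,2}$ and has class $f$. Let $m(\mu,\nu)$ be the degree of $\VV_1(\mu,\nu)$ on $B$. By \eqref{chern},
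\begin{equation}\label{degB}
m(\mu,\nu)=(\Delta_\mu+\Delta_\nu)\,d_1(\mu,\nu)-\sum_{\tau\in P}\Delta_\tau\,d_0(\mu,\nu,\tau)\,d_1(\tau^*).
\end{equation}

\begin{lemma}\label{numbers}
For $\fsl_2$ at level one,
\begin{gather*}
m(0,0)=0,\qquad m(1,1)=1,\qquad \deg_E\VV_1(0)=2\gamma-3,\\
\int_X\ch_2\VV_1(0,0)=0,\qquad\int_X\ch_2\VV_1(1,1)=\gamma-2 .
\end{gather*}
\end{lemma}
\begin{proof}
The values of $m$ come from \eqref{degB}. By \eqref{chern}, $c_1(\VV_1(0))=2\gamma\lambda-\frac14\delta_{\mathrm{irr}}$. The bundle $\VV_1(0,0)$ is pulled back to $X$ from the curve $E$, so its $\ch_2$ vanishes.

Now consider $\VV_1(1,1)$. A separating edge is forced to have label $0$. In the graph with two vertices joined by two edges, one of the two edges has label $0$. So the only non-trivial graph that contributes to \eqref{chern} is a single loop, with label $1$ and edge factor $-\frac14-\frac1{32}y_e-\cdots$.

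The class $\frac12\iota_*(y_e)$ has degree $24$ on $X$. Indeed, each of the $12$ nodal fibres is normalized by $\Mb_{0,4}$, on which $y_e$ has degree $2$. Therefore on $X$
$$\ch\VV_1(1,1)=e^{L}\Bigl(2-3f-\tfrac34[\mathrm{pt}]\Bigr),\qquad L=\bigl(\gamma+\tfrac12\bigr)f+\tfrac12\sigma .$$
Since $L^2=\gamma+\frac14$ and $Lf=\frac12$, the part of top degree is $\gamma+\frac14-\frac32-\frac34=\gamma-2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $\frg=\fsl_2$ and $\ell=1$.

\subsection{The case $g=1$, $n\geq 6$}\label{gone}
Let $U_{12}$ be the family of four-pointed rational curves over $\Mb_{0,4}\cong\PP^1$, with the marks $1,2$ and two points reserved for gluing. Define $U_{34}$ in the same way. Let $R_5$ be a fixed rational curve with the mark $5$ and two gluing points. Let $R_6$ be a fixed rational curve with the marks $6,\dots,n$ and two gluing points.

Glue these four pieces into a cycle, in the cyclic orders
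$$(U_{12},U_{34},R_5,R_6)\qquad\text{and}\qquad(U_{12},R_5,U_{34},R_6).$$
This gives two maps $\PP^1\times\PP^1\to\Mb_{1,n}$; call their classes $Q_1$ and $Q_2$. On a face, either map glues $U_{12}$ or $U_{34}$ to a fixed connected curve of genus $0$ carrying the remaining marks. By independence of the fixed curve and Lemma \ref{faces}, the class $Q_1-Q_2$ is primitive.

Take $\vec\mu=(1,1,1,1,\epsilon,\epsilon,0,\dots,0)$ with $\epsilon\in\{0,1\}$, and apply \eqref{product}. The label on the cycle does not change as we pass through $U_{12}$ or $U_{34}$. It changes by $\epsilon$ as we pass through $R_5$ or $R_6$. By \eqref{four}, a labelling contributes $1$ if the cycle has label $1$ at both $U_{12}$ and $U_{34}$, and contributes $0$ otherwise.

There is exactly one such labelling for $Q_1$. For $Q_2$ there is one if $\epsilon=0$ and none if $\epsilon=1$. Hence
\begin{equation}\label{eps}
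\ch_2\VV_1(\vec\mu)\cdot(Q_1-Q_2)=\epsilon .
\end{equation}
Taking $\epsilon=1$ proves the theorem in this case.

\subsection{The case $g=2$, $n\geq 4$}
Form $Q_1-Q_2$ on $\Mb_{1,n+2}$, and push it forward to $\Mb_{2,n}$ by gluing the marks $5$ and $6$. The result is primitive. By factorization, the value of $\ch_2\VV_2(1,1,1,1,0,\dots,0)$ on it is the sum of \eqref{eps} over $\epsilon\in\{0,1\}$, which is $1$.

\subsection{The case $g\geq 3$}
We define three surfaces mapping to $\Mb_{g,n}$. In each of them the $n$ marks lie on the fixed curve.
\begin{enumerate}
\item $T_1=X$. Glue both marked points of the family over $X$ to a fixed curve of genus $g-2$.
\item $T_2=B\times E$. Take a fixed curve of genus $g-3$ with three gluing points. Attach the family over $B$ at two of them, and the family over $E$ at the third.
\item $T_3=B\times B$. Arrange the two families over $B$ and a fixed curve of genus $g-3$ in a cycle. If $(g,n)=(3,0)$, omit the fixed curve and glue the two families to each other at both marked points.
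\end{enumerate}

\begin{proposition}
The class $Z=2[T_1]-2[T_2]-[T_3]$ is primitive.
\end{proposition}
\begin{proof}
The three surfaces have no odd cohomology, so we need only consider a product $\alpha\alpha'$ with $\alpha,\alpha'\in H^2(\Mb_{g,n})$. Let $b$ and $e$ be the degrees of $\alpha$ on the curves $f$ and $\sigma$ of $T_1$, and define $b',e'$ likewise. The pull-back of $\alpha$ to $X$ is a combination of $f$ and $\sigma$, so it equals $(e+b)f+b\sigma$. Therefore
$$\alpha\alpha'\cdot T_1=eb'+e'b+bb'.$$

Each ruling of $T_2$ or $T_3$ isomorphic to $B$ is the family over $B$ glued at both points to a fixed connected curve. By independence of the fixed curve, $\alpha$ has degree $b$ on it. The other ruling of $T_2$, like the section $\sigma$ of $T_1$, is the family over $E$ attached as a tail to a fixed curve. So $\alpha$ has degree $e$ on it. Thus
$$\alpha\alpha'\cdot T_2=eb'+e'b,\qquad\alpha\alpha'\cdot T_3=2bb',$$
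and $\alpha\alpha'\cdot Z=0$.
\end{proof}

Let $\VV=\VV_g(0,\dots,0)$. In a labelling with non-zero contribution, the two gluing points of a family over $X$ or $B$ have equal labels, and the tail in $T_2$ has label $0$. By factorization and Lemma \ref{numbers},
\begin{align*}
\ch_2\VV\cdot T_1&=2^{g-2}(\gamma-2),\\
\ch_2\VV\cdot T_2&=2^{g-3}(2\gamma-3),\\
\ch_2\VV\cdot T_3&=2^{g-3}.
\end{align*}
Hence $\ch_2\VV\cdot Z=-3\cdot2^{g-3}\neq0$. This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{all}}

Let $h=g-2k\geq1$. We define two maps $F_1,F_2:B^k\to\Mb_{g,n}$ from $k$ copies of the two-pointed family over $B$.
\begin{enumerate}
\item For $F_1$, glue all $2k$ points to one fixed curve of genus $h$, which also carries the $n$ marks.
\item For $F_2$, glue the first point of each copy to a fixed curve of genus $1$. Glue the second point of each copy to a fixed curve of genus $h$, which also carries the $n$ marks.
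\end{enumerate}
In both cases the arithmetic genus is $h+2k=g$.

On a face, one copy is frozen. Together with the fixed curves it forms a \emph{connected} curve of genus $h+2$, for $F_2$ as well as for $F_1$. By independence of the fixed curve and Lemma \ref{faces}, the class
$$Z_k=F_{2*}[B^k]-F_{1*}[B^k]$$
is primitive.

\begin{proposition}\label{value}
We have
$$\ch_k\VV_g(\vec\mu)\cdot Z_k=\sum_{b\in P}x_b^{h-1}\chi_b(\vec\mu)\,\theta_b,\qquad\theta_b=\sum_{a\neq b}\bigl((x_a+x_b)A_{ab}\bigr)^k .$$
\end{proposition}
\begin{proof}
Put
$$K_{ab}=\sum_{\mu,\nu\in P}m(\mu,\nu)\,\chi_a(\mu^*)\chi_b(\nu^*).$$
Insert the Verlinde formula for the ranks at the fixed curves into \eqref{product}. The degrees of $\ch_k\VV_g(\vec\mu)$ on $F_1$ and $F_2$ become
$$\sum_b x_b^{h-1}\chi_b(\vec\mu)K_{bb}^k\qquad\text{and}\qquad\sum_{a,b}x_b^{h-1}\chi_b(\vec\mu)K_{ab}^k$$
respectively. Their difference is the part of the second sum with $a\neq b$. It remains to show that $K_{ab}=(x_a+x_b)A_{ab}$ for $a\neq b$.

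By \eqref{verlinde}, the second term of \eqref{degB} is a linear combination of the functions $\chi_c(\mu)\chi_c(\nu)$. By orthogonality it contributes to $K_{ab}$ only when $a=b$. The first term is
$$(\Delta_\mu+\Delta_\nu)\sum_c\chi_c(\mu)\chi_c(\nu).$$
Again by orthogonality, its two summands contribute $x_bA_{ba}$ and $x_aA_{ab}$.
\end{proof}

\subsection{Part (1)}
Let $k$ be even. The $A_{ab}$ are real, so $\theta_b\geq0$ for all $b$. We claim that $\theta_0>0$.

If not, then $A_{a0}=0$ for every $a\neq0$. The function $\mu\mapsto\Delta_\mu\chi_0(\mu)$ is then orthogonal to all the $\chi_a$ with $a\neq0$, and is therefore a multiple of $\chi_0$. Since $\chi_0$ is nowhere zero, $\Delta_\mu$ is constant. This forces $P=\{0\}$, which we have excluded.

For $\vec\mu=0$ all the $\chi_b(\vec\mu)$ equal $1$, so the sum in Proposition \ref{value} is positive.

\subsection{Part (2)}
We have $x_b=\sum_\mu|\chi_b(\mu)|^2\leq x_0$. Let $J$ be the set of $b$ for which equality holds. For $b\in J$ we can write $\chi_b=\varepsilon_b\chi_0$, where $|\varepsilon_b(\mu)|=1$ for all $\mu$.

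\begin{lemma}
If $\VV_g(\vec\mu)\neq0$ and $b\in J$, then $\chi_b(\vec\mu)=\chi_0(\vec\mu)$.
\end{lemma}
\begin{proof}
By factorization there are weights $\nu_1,\dots,\nu_g$ such that the fusion product
$$\mu_1\cdots\mu_n\,\nu_1\nu_1^*\cdots\nu_g\nu_g^*=\sum_\tau N_\tau\,\tau$$
has $N_0>0$. Put $\varepsilon=\prod_i\varepsilon_b(\mu_i)$. Apply $\chi_b$ and $\chi_0$ to both sides, and use $\varepsilon_b(\nu)\varepsilon_b(\nu^*)=1$. This gives
$$\varepsilon\sum_\tau N_\tau\chi_0(\tau)=\sum_\tau N_\tau\,\varepsilon_b(\tau)\chi_0(\tau).$$
So equality holds in the triangle inequality, and $\varepsilon_b(\tau)=\varepsilon$ whenever $N_\tau>0$. Taking $\tau=0$ gives $\varepsilon=1$.
\end{proof}

Since $|\chi_b(\vec\mu)|\leq\chi_0(\vec\mu)$ for all $b$, the sum in Proposition \ref{value} is at least
$$\chi_0(\vec\mu)\Bigl(x_0^{h-1}\theta_0-\sum_{b\notin J}x_b^{h-1}\theta_b\Bigr).$$
The expression in brackets depends only on $\frg$, $\ell$, $k$ and $h$. It is positive for all large $h$, because $\theta_0>0$ and $x_b<x_0$ for $b\notin J$.

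\subsection{Part (3)}
If $\VV_g(\vec\mu)\neq0$ then $\sum\mu_i=0$, so $\chi_b(\vec\mu)=1$ for all $b$. By \eqref{fourier}, every $A_{ab}$ with $a\neq b$ is negative. So every $\theta_b$ has sign $(-1)^k$, and the sum in Proposition \ref{value} is non-zero. This completes the proof of Theorem \ref{all}.

\section{Proof of Theorem \ref{one}}

Let $R\subseteq H^{\mathrm{even}}(\Mb_{1,n},\CC)$ be the $\CC$-subalgebra generated by the classes in the theorem. By Petersen's theorem \cite{Pe}, the even cohomology of $\Mb_{1,n}$ is spanned by the classes of the boundary strata. We must show that these lie in $R$.

\subsection{Reduction to necklaces}
For $T\subseteq\{1,\dots,n\}$ with $|T|\geq2$, let $\delta_T$ be the divisor of curves having a rational tail with marks $T$.

A \emph{necklace} $N=(S_1,\dots,S_k)$, $k\geq1$, is the stable graph consisting of a cycle of $k$ rational vertices, where the $j$-th vertex carries the non-empty set of marks $S_j$. Put $[N]=\iota_{N*}(1)/|\Aut N|$.

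Every stable graph $\Gamma$ of genus one is obtained from a unique core by attaching rational trees. The core is either a necklace or the graph with no edges. The edges of the trees correspond to distinct divisors $\delta_T$, and the stratum of $\Gamma$ is the transverse intersection of these divisors with the stratum of the core. A necklace with $k=1$ is a divisor. It therefore suffices to prove that $[N]\in R$ for $k\geq2$.

\subsection{Removing the trees}
Consider $\fsl_r$ at level one, with weights in
$$\Lambda=\Bigl\{\vec\mu\in(\ZZ/r)^n:\sum\mu_i=0\Bigr\}.$$
Write $\mu_T=\sum_{i\in T}\mu_i$. In \eqref{chern} the label of the edge corresponding to $\delta_T$ is forced to be $\pm\mu_T$. The normal bundle of $\delta_T$ has class $-y_e$. So the factor of this edge is exactly the one produced by multiplying with $\exp(-\Delta_{\mu_T}\delta_T)$. It follows that the class
$$G(\vec\mu)=\exp\Bigl(-\gamma\lambda-\sum_i\Delta_{\mu_i}\psi_i+\sum_T\Delta_{\mu_T}\delta_T\Bigr)\ch\VV_1(\vec\mu)\in R$$
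is given by a sum over cores alone:
\begin{equation}\label{cores}
G(\vec\mu)=r+\sum_{N}\frac1{|\Aut N|}\,\iota_{N*}\Bigl(\sum_{w}\prod_{j}\frac{1-\exp(\Delta_{w_j}y_j)}{y_j}\Bigr).
\end{equation}
Here $j$ runs over the edges of $N=(S_1,\dots,S_k)$, the $j$-th edge joining $S_j$ to $S_{j+1}$. The vector $w\in(\ZZ/r)^k$ runs over the solutions of $w_j-w_{j-1}=\mu_{S_j}$, with indices read modulo $k$.

\subsection{The lowest degree term}
Fix a partition $\pi$ of $\{1,\dots,n\}$ into $k\geq2$ parts. Choose distinct roots of unity $z_S$, one for each part $S\in\pi$. Choose $r$ so that $z_S=\zeta^{u_S}$ for all $S$, and put $u_i=u_S$ for $i\in S$. Consider
$$\widehat G=\frac1{|\Lambda|}\sum_{\vec\mu\in\Lambda}\zeta^{-\sum_iu_i\mu_i}\,G(\vec\mu)\in R.$$

The constant term of \eqref{cores} averages to zero, since the $u_i$ are not all equal. The term of a necklace $N$ depends on $\vec\mu$ only through the sums $\mu_{S_j}$. So it averages to zero unless $u_i$ is constant on each $S_j$, that is, unless the $S_j$ refine $\pi$. Such a necklace has at least $k$ edges, and its term begins in codimension equal to the number of edges.

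Hence the part of $\widehat G$ in codimension $k$ involves only the necklaces $N=(S_1,\dots,S_k)$ whose vertices are the parts of $\pi$. By \eqref{fourier}, the coefficient of $[N]$ is
$$r^{1-k}\sum_{w\in(\ZZ/r)^k}\ \prod_j\bigl(-\Delta_{w_j}\bigr)\zeta^{-w_j(u_{S_j}-u_{S_{j+1}})}=r^{1-k}\prod_j|z_{S_j}-z_{S_{j+1}}|^{-2}.$$
On the unit circle $|z-z'|^2=-(z-z')^2/zz'$. The algebra $R$ is graded, so after removing a non-zero factor independent of $N$ we obtain
\begin{equation}\label{lowest}
\sum_N\frac{[N]}{\prod_j(z_{S_j}-z_{S_{j+1}})^2}\in R .
\end{equation}

Let $\varphi$ be a linear functional on $H^{2k}(\Mb_{1,n},\CC)$ that vanishes on $R$. Tuples of distinct roots of unity are Zariski dense in $\CC^k$. So \eqref{lowest} gives an identity of rational functions
$$\sum_N\varphi([N])\prod_j(z_{S_j}-z_{S_{j+1}})^{-2}=0.$$
For $k=2$ there is only one term. For $k\geq3$ we apply Lemma \ref{independent} below. In either case every $\varphi([N])$ vanishes. Thus $[N]\in R$, and Theorem \ref{one} is proved.

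\section{A lemma on cycles}\label{key}

For an unoriented cycle $N$ through all of $k\geq3$ given vertices, put
$$\Pi_N=\prod_{\{i,j\}\text{ an edge of }N}(z_i-z_j)^{-2}.$$
These functions are the squares of the Parke--Taylor factors.

\begin{lemma}\label{independent}
The rational functions $\Pi_N$ are linearly independent over $\CC$.
\end{lemma}
\begin{proof}
Fix a cycle $N_0$ and name its vertices $0,1,\dots,p,\infty$ in order, where $p=k-2$. We construct a linear functional that takes the value $1$ on $\Pi_{N_0}$ and vanishes on the other $\Pi_N$.

Multiply by $z_\infty^4$, let $z_\infty\to\infty$, and set $z_0=0$. This turns $\Pi_N$ into the analogous product $\Pi_N'$ over the edges of the path $N-\{\infty\}$. Now take
$$I(N)=\frac1{(2\pi i)^p}\oint_{|z_1|=1}\cdots\oint_{|z_p|=p}e^{z_p}\,\Pi'_N\,dz_p\cdots dz_1 .$$

Suppose that the path has an end vertex $j\notin\{0,p\}$. The integrand then depends on $z_j$ only through one factor $(z_j-z_i)^{-2}$, so $I(N)=0$. Suppose next that some vertex $j\geq1$ is smaller than all its neighbours on the path. The integrand is then holomorphic in $z_j$ on the disc $|z_j|\leq j$, and again $I(N)=0$.

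So if $I(N)\neq0$, the path runs from $0$ to $p$ and has no interior local minimum. It is therefore increasing, and $N=N_0$. For $N_0$ we integrate in the order $z_p,\dots,z_1$. Each integration replaces $e^{z_j}(z_j-z_{j-1})^{-2}$ by $e^{z_{j-1}}$, so $I(N_0)=1$.
\end{proof}

\end{document}
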